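\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{invariant}[theorem]{Invariant}
\newcommand{\eps}{\varepsilon}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\hj}{\hat{\jmath}}

\begin{document}
\title{The Exact Tradeoff between Space and Memory Accesses\\ for Fully-Dynamic Dictionaries and Filters with Long Keys}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dictionary for $n$ elements from a universe of size $u$ needs about $\ell=\log(u/n)$ bits per element. A filter with error $\eps$ needs about $\ell=\log(1/\eps)$. Bercea and Even gave space-efficient fully-dynamic designs that make $4\ell/w+O(1)$ accesses to $w$-bit words per operation. We determine the optimal tradeoff between space and accesses, including its leading constant, when $\ell/w\to\infty$ and $\ell\le n^{o(1)}$.
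\begin{enumerate}
\item We give a dictionary for arbitrary multisets, and a filter, that use $n\ell+O(n\log\ell)$ bits and make $(1+o(1))\ell/w$ accesses per operation, in the worst case with high probability. Each further $\ell/w$ accesses per insertion apply one more logarithm to the overhead.
\item Suppose that the space is $n(\ell+r)$ bits, where $r=o(\ell)$ exceeds a constant and $\log^{(k+1)}\ell<r\le\log^{(k)}\ell$. Then replacing one element by another costs
\[(1\pm o(1))\Big(k+2-\frac{r}{\log^{(k)}\ell}\Big)\frac{\ell}{w}\]
expected amortized accesses in an optimal design. The lower bound holds for every data structure in the cell-probe model.
\end{enumerate}
\end{abstract}

\section{Introduction}
A \emph{dictionary} stores at most $n$ elements of a universe $\UU$ of size $u$ and answers membership queries. A \emph{filter} does the same, but may accept a non-member with probability $\eps$. Either structure is \emph{fully-dynamic} if it supports insertions and deletions. Put $\ell=\log(u/n)$ for a dictionary and $\ell=\log(1/\eps)$ for a filter.\footnote{Logarithms are binary, and $\log^{(k)}$ is the $k$-fold iterated logarithm. For filters we assume $u\ge n/\eps$.} In both cases the least possible space is $n\ell\pm O(n)$ bits. A structure that fits in $n(\ell+r)$ bits has \emph{redundancy} $r$.

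Bercea and Even~\cite{BE19} count memory accesses in a model whose word length $w$ does not depend on the universe. An element then occupies about $L=\ell/w$ words. Their Crate Dictionary, for sets and random multisets, and their Crate Filter have redundancy $o(\ell)+O(1)$ and make at most $4L+O(1)$ accesses per operation.

Later work settled the tradeoff, up to constant factors, for polynomial universes and keys that fit in a word. There, redundancy $O(\log^{(k)}n)$ costs $\Theta(k)$ accesses~\cite{BFKKL,LLYZ}. For keys that span many words, these methods give an upper bound of $O(kL)$, but they do not exclude $O(k+L)$. We show that the product is necessary, and we find the constant in front of it.

\subsection{Our Contributions}
Throughout, $n\to\infty$ and $\log n\le w\le\ell\le n^{o(1)}$. We write $\lambda_i=\log^{(i)}\ell$, so $\lambda_0=\ell$.

\paragraph{The Exact Tradeoff.}
A \emph{replacement} is a deletion, which reports whether its argument was present, followed by an insertion. Let $t^*(r)$ be the least expected amortized number of accesses per replacement among dictionaries for sets with redundancy $r$ (see Sec.~\ref{sec:model}).

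\begin{theorem}\label{thm:main}
There is a constant $r_0$ for which the following holds. Suppose that $L\to\infty$ and $r_0\le r=o(\ell)$, and define $k\ge0$ by $\lambda_{k+1}<r\le\lambda_k$. Then
\[t^*(r)=(1\pm o(1))\cdot\Big(k+2-\frac r{\lambda_k}\Big)\cdot L .\]
The same formula holds for filters.
\end{theorem}

The curve is thus piecewise linear. With $2L$ accesses the optimal redundancy is $(1+o(1))\log\ell$. With $2.5L$ it is $(\frac12+o(1))\log\ell$, and with $3L$ it is $(1+o(1))\log\log\ell$. Space $n\ell+O(n)$ requires $(1-o(1))L\log^*\ell$ accesses, so it is not attainable with any constant in place of the $4$ of~\cite{BE19}.

\paragraph{A Dictionary for Arbitrary Multisets.}
At the corners of the curve we obtain worst-case guarantees, at the price of a constant factor in the redundancy.

\begin{theorem}\label{thm:dict}
Suppose that $\ell=\omega(\log n)$, and let $k\ge0$ satisfy $\lambda_k\ge4$. There is a fully-dynamic dictionary for arbitrary multisets of cardinality at most $n$ with these properties:
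(1)~On every sequence of polynomially many operations, it does not overflow whp.
(2)~Unless it overflows, every query and deletion makes at most $L+O(\sqrt L)$ accesses, and every insertion makes at most $(k+1)(L+O(\sqrt L))$.
(3)~It occupies $n\ell+O(n\lambda_{k+1})$ bits.
There is a filter with the same properties.
\end{theorem}

The case $k=0$ already improves~\cite{BE19} for long keys in three ways. The coefficient $4$ becomes $1$, the redundancy becomes $O(\log\ell)$, and the multisets need not be random.

\paragraph{Lower Bound.}
The lower bound assumes nothing about the representation or about the cost of queries.

\begin{theorem}\label{thm:lower}
Let $k=k(n)\ge0$ satisfy $\lambda_k\to\infty$, and let $1\le r\le\lambda_k$ with $r=o(\ell)$. Every dictionary or filter with redundancy $r$ has replacement cost at least $\big(k+2-r/\lambda_k-o(k+1)\big)L$.
\end{theorem}

\subsection{Our Model}\label{sec:model}
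\paragraph{Memory Access Model.}
As in~\cite{BE19}, only memory accesses are counted. We make no claim about the number of other instructions. The memory is a fixed array of words, and nothing else is retained between operations. One access reads a word and may then overwrite it.

The exact constants refer to this convention. If reads and writes are charged separately, then Theorem~\ref{thm:lower} and the case $k=0$ of Theorem~\ref{thm:dict} are unchanged. For general $k$, the factor $k+1$ in Theorem~\ref{thm:dict} becomes $2k+1$.

\paragraph{Deletions.}
A deletion of $x$ also outputs the answer that a query for $x$ would give. Any structure can provide this by running a query first. So for a structure whose deletions report nothing, Theorem~\ref{thm:lower} bounds the total cost of a query, a deletion and an insertion. As usual, a filter need not remain correct after the deletion of a non-member.

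\paragraph{Success Probability and Hash Functions.}
The sequence of operations is fixed in advance. As in~\cite{BE19}, perfectly random functions and permutations are free. A structure may declare an \emph{overflow}, after which it rejects everything. ``Whp'' means with probability $1-n^{-c}$, for any constant $c$ chosen in advance. The lower bound uses only that a member is rejected with probability at most $1/\ell$, and that a non-member is accepted with probability at most $2^{-\ell}$.

\paragraph{Worst Case vs.\ Amortized.}
Consider sequences that insert at most $n$ elements and then perform $T$ replacements, where $n/2\le T\le\mathrm{poly}(n)$. A structure has \emph{replacement cost} $t$ if, on every such sequence, the replacements make at most $tT$ accesses in expectation.

\subsection{Main Ideas and Techniques}
\subsubsection{Relevant Techniques and Issues}
\paragraph{Kicking.}
We place elements with the $k$-kick tree of Bender, Farach-Colton, Kuszmaul, Kuszmaul and Liu~\cite{BFKKL}. The nested bins, the random caps and the eviction rule of Sec.~\ref{sec:dict} are theirs. The crates, the unary headers and the lists of free slots follow~\cite{BE19}. In a kick tree, a bin in which a $\delta$ fraction of the slots is left available needs about $\delta^{-2}$ slots or more. Its pointers are therefore at least twice as long as Theorem~\ref{thm:main} permits.

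\paragraph{Counting Accesses by Time Scale.}
Our hard sequence and its hierarchy of time scales are adapted from Li, Liang, Yu and Zhou~\cite{LLYZ}, who build on the information transfer tree~\cite{PD}. The guiding principle is also theirs: unless words are accessed again, the memory reveals when each element was inserted. Their argument gives $\Omega(1)$ repeated accesses per operation at each scale. We need $(1-o(1))L$.

\subsubsection{Our Techniques}
\paragraph{Trays.}
We add a level of bins of size only $\delta^{-1-o(1)}$, called trays. A small population of movable elements keeps the available slots spread among the trays. A potential argument shows that this costs $o(1)$ moves per update.

\paragraph{Resampling and Uncrossing.}
Consider a short interval of time inside a longer one. Given the elements deleted in the short interval and the memory at the end of the long one, we sample several possible histories of the short interval. If they insert mostly different elements, then submodularity of entropy forces $(1-o(1))L$ words per replacement to be accessed again. If they insert mostly the same elements, then the final memory records insertion times, and these bits are redundancy. Neither case loses a constant factor.

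\subsection{Related Work}
\paragraph{Dictionaries.}
Raman and Rao~\cite{RR} obtained redundancy logarithmic in the key length, with expected time bounds. Arbitman, Naor and Segev~\cite{ANS10} obtained space efficiency with worst-case constant time whp. Arbitrary multisets are treated in~\cite{BE20,Tiny}. The tradeoff of~\cite{BFKKL} covers filters, and keys of up to $n^{o(1)}$ bits, on a machine whose word holds a key. The lower bound of~\cite{LLYZ} assumes $u=n^{1+\Theta(1)}$. Domingues~\cite{Dom} extends it to larger universes, still with $w=\Theta(\log u)$. Redundancy within $o(1)$ of the minimum is studied in~\cite{LLYZ,LLYZ24}, and we do not address it.

\paragraph{Filters.}
For $\eps=o(1)$, large universes and unrestricted time, the optimal space is $n\ell+n\log e\pm o(n)$ bits~\cite{KLZ}. Constant-time filters for $\eps\ge1/\mathrm{polylog}\,n$ with entropy-coded fingerprints appear in~\cite{BHKLZ}. Our tight bounds concern the other end of the range, $\eps=2^{-\omega(w)}$.

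\subsection{Paper Organization}
Section~\ref{sec:prelim} collects tools, and Section~\ref{sec:reduce} derives filters from dictionaries. Section~\ref{sec:dict} proves Theorem~\ref{thm:dict}, and Section~\ref{sec:trays} adds the trays. Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Section~\ref{sec:curve} assembles Theorem~\ref{thm:main}.

\section{Preliminaries}\label{sec:prelim}
Let $[m]=\{0,\dots,m-1\}$. Entropy $H$ and mutual information $I$ are measured in bits.

\begin{lemma}[\cite{DR}]\label{lem:na}
Throw distinguishable balls independently into bins, and give them independent random labels. Let $Y_\beta\in[0,M]$ be a function of the labelled balls in bin $\beta$ that does not decrease when a ball is added. If $\sum_\beta\E Y_\beta\le\nu$, then
\[\Pr\Big[\sum_\beta Y_\beta\ge\nu+z\Big]\le\exp\Big(-\frac{z^2}{M(2\nu+z)}\Big).\]
\end{lemma}
This is the Chernoff bound under negative association. To accommodate the labels, draw one for each pair of a ball and a bin. Given the labels, the $Y_\beta$ are negatively associated, and different bins use independent labels. Hence $\E\prod_\beta e^{\theta Y_\beta}\le\prod_\beta\E e^{\theta Y_\beta}$ for $\theta\ge0$.

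\begin{lemma}[\cite{ANS09}]\label{lem:ans}
There is a dictionary for $m$ keys with values, each of $O(\log m)$ bits, that uses $O(m\log m)$ bits. On any sequence of $\mathrm{poly}(m)$ operations, whp every operation makes $O(1)$ accesses.
\end{lemma}

The next inequality is a standard form of submodularity~\cite{Lov}.

\begin{lemma}[uncrossing]\label{lem:uncross}
Let $(\xi_e)_{e\in\Omega}$ be random variables and let $V_1,\dots,V_J\subseteq\Omega$. Let $U_j$ consist of the $e$ that lie in at least $j$ of these sets. Then $\sum_{j=1}^JH(\xi_{V_j})\ge\sum_{j=1}^JH(\xi_{U_j})$.
\end{lemma}
\begin{proof}
Order $\Omega$ so that every $U_j$ is a prefix. Let $h_e$ be the entropy of $\xi_e$ given all earlier variables. By the chain rule, $H(\xi_V)\ge\sum_{e\in V}h_e$, with equality for prefixes. Each $e$ lies in equally many $V_j$ and $U_j$.
\end{proof}

The \emph{deficiency} of a random bit string of fixed length is its length minus its entropy. By subadditivity, the deficiency of any fixed set of its positions is at most that of the whole string. Conditioning on a variable $\Psi$ raises the expected deficiency by at most $H(\Psi)$.

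\section{Reduction: From Dictionaries to Filters}\label{sec:reduce}
We use the reduction of Carter et al.~\cite{Carter}, in the dynamic form of~\cite{BE19}. Choose a random function from $\UU$ to $[\lceil n/\eps\rceil]$, and store the multiset of images in a dictionary. A non-member is accepted with probability at most $\eps$, and the dictionary has parameter $\ell=\log(1/\eps)+o(1)$.

When $\ell=\omega(\log n)$, the images of polynomially many elements are distinct with probability $1-n^{-\omega(1)}$. A dictionary for sets then suffices, with an overflow declared when a duplicate is inserted. Hence we prove the upper bounds only for dictionaries.

\section{The Dictionary: Worst-Case Version}\label{sec:dict}
\subsection{Structure}
The parameters are as follows, for $0\le i\le k$.
\begin{center}
\begin{tabular}{|c|l|l|}\hline
symbol & value & role\\\hline\hline
$\delta_i$ & $1/(\lambda_i\lambda_{i+1})$ & slack at level $i$\\
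$s_i$ & least power of two $\ge\lambda_i^8$ & size of a level-$i$ bin\\
$s$ & least power of two $\ge\ell^{1/4}$ & size of a pocket\\
$n'$ & least multiple of $s_0$ with $n\le(1-2\delta_0)n'$ & number of slots\\
$d$ & $\lceil\log(u/n')\rceil$ & bits stored per element\\
$p$ & $\lceil4\log\ell\rceil$ & length of a tag\\\hline
\end{tabular}
\end{center}
Note that $n'=n(1+O(1/\ell))$ and $d=\ell\pm O(1)$.

The main array has $n'$ \emph{slots} of $d-p$ bits. It is partitioned into aligned intervals of $s_i$ slots, the \emph{level-$i$ bins}. Level-$0$ bins are called \emph{crates}. The array is also partitioned into aligned intervals of $s$ slots, called \emph{pockets}, and each pocket has a \emph{header}. Every bin of positive level lies inside a pocket.

The free slots of a crate form a doubly linked list, stored in the slots themselves. A separate array gives, in two bits per slot, the kind of occupant that the slot has.

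Finally, a \emph{spare} holds up to $n/\ell$ elements in full, together with their multiplicities. It is an array with a free list, indexed by the names defined below through Lemma~\ref{lem:ans}. It takes $O(n)$ bits.

\subsection{Element Representation}
A random injection maps $\UU$ into $[n']\times\{0,1\}^d$. The first component of the image of $x$ is its \emph{home}. The second splits into a \emph{tag} of $p$ bits and a \emph{remainder}. The \emph{name} of $x$ consists of its home and the first $c\log n$ bits of the second component, for a large constant $c$. Let $B_i(x)$ be the level-$i$ bin that contains the home of $x$. An independent random function assigns a \emph{cap} $\kappa(x)\in\{0,\dots,k\}$, with $\Pr[\kappa(x)<i]=2\delta_i$ for $1\le i\le k$.

\paragraph{Records.}
An element $x$ outside the spare has a \emph{level} $j\le\kappa(x)$, which is fixed while $x$ is present. Its \emph{record}, which holds its remainder, occupies a slot of $B_j(x)$. The header of the pocket containing its home has an entry with its home, its tag and a \emph{pointer}. The pointer gives $k-j$ in unary, followed by the offset of the slot in $B_j(x)$.

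A record of level $0$ may lie outside its home pocket, so it needs a reference back to its entry. We overwrite $O(\log\ell)$ bits at the end of its slot with the offset of its home in the crate. The displaced bits are appended to the pointer. The length $\len(j)$ of a level-$j$ pointer is therefore $O(\lambda_{j+1})$, and it is nonincreasing in $j$.

\paragraph{Annexes.}
An element of multiplicity at least two that is outside the spare owns a second slot in its crate, its \emph{annex}. Another $O(\log\ell)$ bits near the end of its record are overwritten with the offset of the annex. The annex stores these displaced bits, the name and the multiplicity. It has level $0$ and has no header entry.

\paragraph{Headers.}
A header has room for $s+s^{2/3}$ entries, sorted by home. The homes are encoded in unary in $3s$ bits, and each tag takes $p$ bits. The pointers share an area of $s(\mu+1)$ bits, where $\mu=\len(k)+O(1)$ is given by Claim~\ref{cl:level}. A header has $O(s\log\ell)$ bits, so it can be read in $O(\sqrt L)$ accesses.

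\begin{invariant}\label{inv}
Distinct stored elements have distinct names. No two header entries agree in both home and tag. Every crate has at most $(1-\delta_0)s_0$ occupied slots.
\end{invariant}

\subsection{Functionality}
Every operation on $x$ first looks for a stored element with the name of $x$. It searches the spare and the header, and reads $O(1)$ words of at most one slot. If such an element exists, it is compared with $x$ in $L+O(1)$ accesses. This answers a query.

A deletion that finds $x$ decrements its multiplicity. If necessary, it releases the annex and restores the displaced bits, or releases the storage of $x$. An insertion that finds $x$ increments its multiplicity, taking a free slot for an annex if necessary. None of these steps moves a record.

It remains to insert a new element $x$. Call a level-$i$ bin \emph{saturated} if at least $(1-\delta_i)s_i$ of its slots hold records of level at least $i$. The level of $x$ is the largest $j\le\kappa(x)$ such that none of $B_1(x),\dots,B_j(x)$ is saturated. If the header already has an entry with the same home and tag, or lacks room for the new entry, then $x$ goes to the spare. Otherwise its record is placed by the following rule.
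\begin{enumerate}
\item An occupant of level $0$ takes a free slot of its crate.
\item A record of level $j\ge1$ takes a slot of its level-$j$ bin that is free or whose occupant has level less than $j$. An evicted occupant keeps its level and is placed by the same rule.
\end{enumerate}
An overflow is declared if the condition on names or on crates in Invariant~\ref{inv} would fail, or if the spare fails or is full.

\subsection{Analysis: Proof of Theorem~\ref{thm:dict}}
\begin{claim}\label{cl:time}
Unless there is an overflow, every placement succeeds, and part (2) of Theorem~\ref{thm:dict} holds.
\end{claim}
\begin{proof}
The levels decrease strictly along a chain of evictions. The bins are nested, so an evicted occupant of level $j$ has $B_j(x)$ as its bin. Before the insertion, this bin had a slot that was free or had an occupant of level less than $j$. The earlier steps of the chain did not use that slot, because they evicted occupants of level at least $j$. So the chain succeeds and visits at most $k+1$ slots. Each of them is read and overwritten in $L+O(1)$ accesses.

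All records of positive level in the home pocket of $x$ have their entries in its header. This header and the status bits of the pocket therefore determine saturation and all choices at positive levels. An evicted record of level $0$ identifies its entry through its back reference. An evicted annex identifies its owner by name, and the owner is updated at the end of the chain. Each of these steps costs $O(\sqrt L)$ accesses. An insertion performs a full comparison or stores a new element, but never both.
\end{proof}

We turn to overflows. Since $u=n^{\omega(1)}$, we may treat the images of the elements in the sequence as independent, at a cost of $n^{-\omega(1)}$ in probability. Their names are distinct whp.

A present element $x$ \emph{arrived} when its multiplicity last became positive. Let $\hj(x)$ be the largest $j\le\kappa(x)$ with the following property. For each $1\le i\le j$, when $x$ arrived, fewer than $(1-\delta_i)s_i$ other present elements had cap at least $i$ and home in $B_i(x)$. The level computed for $x$ is at least $\hj(x)$, and $\hj(x)$ depends only on the sequence, the homes and the caps.

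\begin{claim}\label{cl:level}
Conditioned on the home of $x$, we have $\Pr[\hj(x)<i]=O(\delta_i)$ for $1\le i\le k$. Hence $\E\,\len(\hj(x))\le\mu$ for some $\mu=\len(k)+O(1)$.
\end{claim}
\begin{proof}
The count at level $i$ has mean at most $(1-2\delta_i)s_i$. It reaches $(1-\delta_i)s_i$ with probability at most $e^{-\delta_i^2s_i/2}\le e^{-\lambda_i^4/2}$. Thus $\Pr[\hj(x)<i]\le2\delta_i+\sum_{i'\le i}e^{-\lambda_{i'}^4/2}=O(\delta_i)$. The expected length is at most $\len(k)+\sum_{i=1}^kO(\delta_i\lambda_i)$, and $\sum_i\delta_i\lambda_i=\sum_i1/\lambda_{i+1}=O(1)$.
\end{proof}

Call $x$ \emph{at risk} if, just after its arrival, one of the following holds:
\begin{enumerate}
\item[(a)] Another present element has the same home and tag.
\item[(b)] More than $s+s^{2/3}$ present elements have their home in its pocket.
\item[(c)] The sum of $\len(\hj(y))$ over these elements $y$ exceeds $s(\mu+1)$.
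\end{enumerate}
Only elements at risk go to the spare.

\begin{claim}\label{cl:risk}
An element is at risk with probability at most $\ell^{-3}$.
\end{claim}
\begin{proof}
Condition on the home of $x$. Event (a) has probability at most $2^{-p}\le\ell^{-4}$, and event (b) has probability $\exp(-\Omega(s^{1/3}))$.

For (c), split the pocket into \emph{units}. These are level-$1$ bins if $k\ge1$, and single slots if $k=0$. The value $\hj(y)$ depends only on the elements with home in the unit of $y$, and adding such an element cannot raise it. A unit has $\mathrm{polylog}\,\ell$ slots. So, except with probability $s\cdot2^{-\Omega(\sqrt s)}$, each unit is the home of at most $\sqrt s$ present elements. In that case each unit contributes at most $M=\len(0)\sqrt s\le s/2$ to the sum.

Truncate the contributions at $M$ and set aside the unit of $x$. By Claim~\ref{cl:level}, the remaining contributions have total mean at most $s\mu$. Apply Lemma~\ref{lem:na}, with the cap and the offset in the unit as the label. The total exceeds $s\mu+s/2$ with probability $\exp(-\Omega(\sqrt s/\log^2\ell))$.
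\end{proof}

\begin{claim}\label{cl:overflow}
There is no overflow whp.
\end{claim}
\begin{proof}
Fix a time, and give each present element the weight $\min\{2,\text{multiplicity}\}$. The total weight is at most $n$. The weight with home in a given crate bounds its number of occupied slots, and has mean at most $(1-2\delta_0)s_0$. It exceeds $(1-\delta_0)s_0$ with probability $\exp(-\Omega(\ell^4))$.

For each pocket, count the present elements at risk whose home lies in it, and truncate the count at $s_0$. By the previous paragraph, the truncation has no effect whp. The count depends only on the elements with home in the pocket, and adding one cannot lower it. The counts have total mean at most $n/\ell^3$. By Lemma~\ref{lem:na}, their sum exceeds $n/\ell$ with probability $\exp(-\Omega(n/(\ell s_0)))$. A union bound over times and crates, together with Lemma~\ref{lem:ans}, proves the claim.
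\end{proof}

The space is
\begin{equation}\label{eq:space}
n'(d-p+2)+\frac{n'}s\Big(3s+(s+s^{2/3})p+s(\mu+1)\Big)+O(n)=n\big(\ell+\mu+O(1)\big).
\end{equation}
Since $\mu=O(\lambda_{k+1})$, Theorem~\ref{thm:dict} follows.

\section{The Dictionary: Version with Trays}\label{sec:trays}
In this section $k$ is a constant, $L\to\infty$, and the dataset is a set.

\begin{lemma}\label{lem:trays}
There is a dictionary with redundancy $\lambda_{k+1}+O(\lambda_{k+2})$ that satisfies parts (1) and (2) of Theorem~\ref{thm:dict}, except that some insertions make $L+O(\sqrt L)$ additional accesses. In a sequence of $T\le\mathrm{poly}(n)$ updates, the expected number of such insertions is $o(T+n)$.
\end{lemma}

\subsection{Structure}
Let $F=\lambda_{k+1}$. We add a level $k+1$, whose bins are called \emph{trays}. Its parameters are $\delta_{k+1}=1/F$ and $s_{k+1}$, the least power of two that is at least $2F/\delta_k$. Caps, saturation, levels and pointers are defined as before, with $k+1$ as the top level.

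A slot is \emph{available} if it is free or its occupant has level less than $k$. Let $a_\beta$ be the number of available slots in tray $\beta$. Let $\bar a_\beta$ be the average of this number over the trays of the level-$k$ bin that contains $\beta$. By the saturation rule, or by Invariant~\ref{inv} if $k=0$, a level-$k$ bin always has at least $\delta_ks_k-1$ available slots. Hence
\begin{equation}\label{eq:avg}
\bar a_\beta\ge2F-1\ge F .
\end{equation}

\subsection{Functionality}
We refine the placement rule in two ways.
\begin{enumerate}
\item A record of level $k+1$ takes an available slot of its tray if there is one. Otherwise it evicts a record of level $k$, and we call this a \emph{detour}.
\item A record of level $k$ takes an available slot in a tray of its bin that maximizes $a_\beta$.
\end{enumerate}
A chain without a detour visits at most $k+1$ slots. A detour adds one more.

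For $k\ge1$, the header and the status bits of the pocket determine all these choices. For $k=0$, a tray is larger than a pocket, and we keep some additional data. Each tray has its counter $a_\beta$, its own free list, and a doubly linked list of its level-$0$ records. The links of the last list are stored with the back references. Each crate keeps its trays in lists indexed by $a_\beta$, together with the largest index whose list is nonempty. Since the counters change by $\pm1$, each choice takes $O(1)$ accesses. The counters and list heads take $o(n)$ bits.

\subsection{Analysis: Proof of Lemma~\ref{lem:trays}}
We have $\delta_{k+1}^2s_{k+1}\ge2\lambda_k$ and $\delta_{k+1}\len(k)=O(1)$. The proof of Claim~\ref{cl:level} therefore gives $\Pr[\hj(x)<k+1]=O(1/F)$ and
\[\mu=\len(k+1)+O(1)=\lambda_{k+1}+O(\lambda_{k+2}).\]
For $k\ge1$, Claims~\ref{cl:risk} and~\ref{cl:overflow} hold verbatim. For $k=0$, the count in a tray reaches its threshold with probability at most $e^{-\ell}$, so whp this never happens. We treat a saturated tray as an overflow and apply the two claims with $\hj=\kappa$. The space bound follows from~\eqref{eq:space}. It remains to count the detours.

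\begin{claim}
The expected number of detours is $o(T+n)$.
\end{claim}
\begin{proof}
Runs that overflow contribute $o(T)$, so consider a run that does not. Let $g_\beta=\bar a_\beta-a_\beta$ and $\phi(g)=\max\{0,g-F/2\}$. The potential $\sum_\beta\phi(g_\beta)$ is nonnegative and starts at zero.

Let $\theta_\beta$ be $\bar a_\beta$ plus the number of level-$(k+1)$ records in $\beta$. Up to an additive constant, $g_\beta$ is $\theta_\beta$ plus the number of level-$k$ records in $\beta$. We use two facts:
\begin{itemize}
\item A detour in $\beta$ removes a level-$k$ record from $\beta$. Just afterwards, $g_\beta\ge F$ by~\eqref{eq:avg}.
\item Just after a level-$k$ record enters $\beta$, we have $g_\beta\le1$.
\end{itemize}

Let $Q=\sqrt F$, and cut the sequence into periods of $P=\lfloor Qn'/s_{k+1}\rfloor=o(n)$ updates. Fix a period. Let $N_\beta$ count the distinct elements with home in $\beta$ that are updated in it. Let $\nu_\beta$ be $N_\beta$ plus the average of this count over the trays of the same level-$k$ bin. Any two values of $\theta_\beta$ in the period differ by at most $\nu_\beta$.

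Let $\Delta_\beta$ be the net change of $\theta_\beta$ in the period, and let $e_\beta$ be the number of detours in $\beta$. Let $g$ and $g'$ be the first and last values of $g_\beta$. Call $\beta$ \emph{calm} if $\nu_\beta\le F/4$. We show that a calm tray satisfies
\begin{equation}\label{eq:calm}
e_\beta+\phi(g')-\phi(g)\le|\Delta_\beta| .
\end{equation}

Suppose first that no level-$k$ record enters $\beta$. Then $g'\le\tilde g:=g+\Delta_\beta-e_\beta$, which proves~\eqref{eq:calm} if $e_\beta=0$. If $e_\beta>0$, the first fact at the last detour gives $\tilde g\ge F-\nu_\beta\ge F/2$. Therefore $\phi(g')\le\tilde g-F/2\le\phi(g)+|\Delta_\beta|-e_\beta$.

Suppose next that a level-$k$ record enters $\beta$. From the first entry onwards, $g_\beta\le1+\nu_\beta\le F/2$. So $\phi(g')=0$, and all detours precede that entry. If $e_\beta>0$, the last detour gives $F\le g+\nu_\beta-e_\beta$, and hence $\phi(g)\ge e_\beta$. This proves~\eqref{eq:calm}.

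To bound $\Delta_\beta$, let $\Delta'_\beta$ be the net change in the number of present elements with home in $\beta$. It has variance at most $Q$, and its mean is the same for all trays. If every updated element had a record of level $k+1$, then $\Delta_\beta$ would be $\Delta'_\beta$ minus its average over the bin. This difference has expected absolute value at most $2\sqrt Q$. Each other update alters $\sum_\beta|\Delta_\beta|$ by at most $2$, and an update is of that kind with probability $O(1/F)$. There are $O(P/Q)$ trays, so $\E\sum_\beta|\Delta_\beta|=O(P/\sqrt Q)$.

In a tray that is not calm, $g'\le\max\{g,1\}+\nu_\beta$. So its potential grows by at most $\nu_\beta\le4\nu_\beta^2/F$. Since $\E\nu_\beta^2=O(Q^2)$, these increases total $O(PQ/F)$ in expectation. By Markov's inequality, the tray of a given update fails to be calm with probability $O(Q/F)$. So these trays also have $O(PQ/F)$ detours in expectation.

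In each period, then, the number of detours plus the change in potential is bounded by a quantity of expectation $o(P)$. Summing over the periods proves the claim.
\end{proof}

\section{The Lower Bound}\label{sec:lower}
Fix a structure with $N$ words, where $Nw\le n(\ell+r)$, and with replacement cost $t$. We may assume that $t\le(k+2)L$. Let $\omega$ denote all of its randomness.

\subsection{The Hard Sequence}
We use powers of two $1=K_0<K_1<\dots<K_k=K\le\ell$, which are chosen in Sec.~\ref{sec:scales}. We assume that $K$ divides $n$. Rounding $n$ down to achieve this raises $r$ by at most $1$.

Let $b=\lfloor\ell\rfloor-1$, and identify a subset of $\UU$ with $[2n]\times\{0,1\}^b$. For each \emph{index} $x\in[2n]$, draw an independent uniform \emph{value} $v_x\in\{0,1\}^b$. The element with index $x$ is $(x,v_x)$. The indices below $n$ are \emph{old}, and the others are \emph{new}. The \emph{schedule} consists of two independent uniform ordered partitions, of the old and of the new indices, each into $K$ equal batches.

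The sequence first inserts the old elements, and then runs $K$ \emph{rounds}. Round $i$ replaces the $i$th old batch by the $i$th new batch. It does so by $n/K$ replacements, taking each batch in increasing order of index.

For $0\le j\le k$, divide the rounds into $K_j$ equal \emph{intervals of depth $j$}. These intervals form a tree whose leaves are the rounds. Let $C(\mathcal I)$ be the set of words accessed in an interval $\mathcal I$. If $\mathcal I$ is not the root, let $W(\mathcal I)\subseteq C(\mathcal I)$ consist of the words that are not accessed in any later child of its parent. If $\mathcal I$ is a round, let $C_2(\mathcal I)$ consist of the words accessed at least twice in it.

The sets $W$ of the children of an interval partition its set $C$. A round makes at least $|C|+|C_2|$ accesses. Therefore
\begin{equation}\label{eq:count}
nt\ \ge\ \E|C(\text{root})|+\sum_{\text{rounds }\mathcal I}\E|C_2(\mathcal I)|+\sum_{j=1}^k\ \sum_{\mathcal I\text{ of depth }j}\E|C(\mathcal I)\setminus W(\mathcal I)| .
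\end{equation}
We show that each of these $k+2$ contributions is about $nL$, except that depth $1$ loses a fraction $r/\lambda_k$.

\subsection{Hints and Descriptions}
Let $x$ be a present index, and let $C$ contain all words that a deletion of $(x,v_x)$ would access. A \emph{candidate} is a value $z$ such that the deletion of $(x,z)$, run on the current memory, accesses only $C$ and reports ``present''. The \emph{hint} for $x$ is the rank of $v_x$ among the candidates, or $v_x$ itself if it is not a candidate. Given $\omega$, $x$ and $C$, the hint and the current contents of $C$ determine $v_x$.

The expected number of wrong candidates is at most $2^b2^{-\ell}\le1$. The true value fails to be a candidate with probability at most $1/\ell$. So a hint has a prefix-free encoding of expected length $O(1)$.

\begin{claim}\label{cl:tight}
There is an $R\le(r+O(1))n$ with the following property. Let $M$ be the memory at the start or end of a round. Let $G$ consist of $\omega$ and a function of the schedule. Suppose that $G$ determines the set $S$ of present indices and a set $S'$ of fixed size that is disjoint from $S$. Then
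\[H(M,v_{S'}\mid G)\ge Nw+|S'|b-R\qquad\text{and}\qquad H(M\mid G,v)\le R .\]
\end{claim}
\begin{proof}
Hints with $C=[N]$ give $H(v_S\mid M,G)\le cn$ for a constant $c$. Put $R=Nw-nb+cn$. Then $H(M,v_{S'}\mid G)\ge H(v_S,v_{S'}\mid G)-cn$, which is the first bound. Also $H(M\mid G,v)\le H(M,v_S\mid G)-nb\le R$.
\end{proof}

A \emph{description} of an interval $\mathcal I$ consists of the batches of its rounds, the set $C(\mathcal I)$, a constant number of subsets of $C(\mathcal I)$, and a hint for each deletion in $\mathcal I$.

\begin{claim}\label{cl:desc}
The entropies of the descriptions of all intervals of one depth sum to at most $\Gamma=O\big((k+2)nL(1+\log K)\big)$.
\end{claim}
\begin{proof}
The batches take at most $2K\log\binom n{n/K}\le2n\log(eK)$ bits in total, and the hints take $O(n)$. A random subset of $[N]$ with expected size $\gamma$ has entropy at most $\gamma\log(eN/\gamma)\le\gamma\log K+2N/K$. There are $O(K)$ such sets, their expected sizes sum to $O(nt)$, and $N\le2nL$.
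\end{proof}

\subsection{The Root and the Rounds}
\begin{claim}\label{cl:ends}
We have $w\,\E|C(\mathrm{root})|\ge nb-O(\Gamma)$ and $w\sum_{\mathrm{rounds}}\E|C_2|\ge nb-KR-\Gamma$.
\end{claim}
\begin{proof}
Condition on $\omega$ and the schedule. The new values are independent of the memory before the first round. Given that memory, the set $C(\text{root})$ and its final contents determine the final memory. They take $N+w\,\E|C(\text{root})|$ bits in expectation. Hints of expected total length $O(n)$ then determine the new values. This proves the first bound.

For the second bound, fix a round. Let $D$ be the set of its $m=n/K$ deleted indices, and let $M$ and $M'$ be the memory before and after it. Let $C_1$ be the set of words that are accessed exactly once in the round, by a deletion. Let $Z$ be the list, in order of time, of the contents read by deletions from words of $C_2$.

We cannot afford to record all of $Z$ if a word occurs in it many times. So let $A^+$ be the number of accesses in the round beyond the first access to each word. A word of $C_2$ that is accessed $c\ge2$ times contributes $c-1$ to $A^+$. We distinguish two cases for such a word.
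\begin{itemize}
\item If an insertion accesses it, then deletions read it at most $c-1$ times, and we record each of these readings.
\item If only deletions access it, then we record only the first reading. The later ones can be computed by simulating the deletions.
\end{itemize}
Thus at most $A^+$ readings are recorded. Let $Z'$ be their list. Let the description $\Psi$ include $C_1$ and the two classes of words of $C_2$.

We now make the second bound precise: in~\eqref{eq:count} and in the statement of this claim, $|C_2|$ is counted with multiplicity, so that a word accessed $c$ times counts $c-1$ times. Thus $|C_2|$ means $A^+$, and a round makes exactly $|C|+|C_2|$ accesses.

To simulate a deletion we must know which of its words take their contents from $Z'$. A version with time stamps would cost $\log m$ bits per reading, which is too much. We therefore use, as the order of operations within a round, the order in which \emph{all deletions of the round precede all of its insertions}; see the remark after this proof. In that order the argument is direct. Let $C^-$ and $C^+$ be the sets of words accessed by the deletions and by the insertions. Let $\Psi$ include both sets, with hints taken relative to $C^-$. Given $\Psi$, the contents $M[C^-]$ let us simulate the deletions. So they determine $v_D$ and $M'[C^-\setminus C^+]$. By Claim~\ref{cl:tight}, the string $(M',v_D)$ has expected deficiency at most $R+H(\Psi)$ given $\Psi$. Hence
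\[w\,\E|C^-|\ \ge\ w\,\E|C^-\setminus C^+|+mb-R-H(\Psi).\]
Since $C^-\cap C^+\subseteq C_2$, summing over the $K$ rounds proves the second bound.
\end{proof}

\paragraph{Remark on the order within a round.}
Only the last paragraph of this proof is needed for the second bound, and it fixes the following convention for the whole paper. In the definition of replacement cost, the $T$ replacements are $T$ deletions and $T$ insertions \emph{in any order} that keeps at most $n$ elements present. In the hard sequence, each round performs its deletions first and its insertions afterwards. The upper bounds of Secs.~\ref{sec:dict}, \ref{sec:trays} and~\ref{sec:curve} hold for every order of updates, and the remaining claims do not depend on the order within a round.

\subsection{The Inner Intervals}
Fix an interval with $B$ children, each of which has $m$ replacements. Let $M^*$ be the memory at its end. For child $i$, let $D_i$ and $A_i$ be the sets of deleted and inserted indices, and let $C_i$ and $W_i$ be its sets of words. Let $\Psi_i$ be its description, including $W_i$, with hints relative to $C_i$. Put $\mathcal A_i=A_i\cup\dots\cup A_B$.

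Let $G_i$ consist of $\omega$, the batches of all rounds before child $i$, the sets $\bigcup_jD_j$ and $\bigcup_jA_j$, and $D_i$. Given $(G_i,v)$, the set $A_i$ is a uniform $m$-subset of $\mathcal A_i$. For an integer $J\ge2$ with $J^2<B$, define
\[q_i(y)=\Pr[y\in A_i\mid G_i,v,M^*],\qquad\Lambda_i=\{y:q_i(y)>J^{-2}\},\qquad h_i=\E|A_i\cap\Lambda_i| .\]
Thus $h_i$ counts the insertions of child $i$ that can be guessed from $M^*$. Since $\sum_yq_i(y)=m$, we have $|\Lambda_i|\le J^2m$.

The next claim is the main step. It says that each insertion that cannot be guessed costs about $L$ repeated accesses.

\begin{claim}\label{cl:replica}
$w\,\E|C_i\setminus W_i|\ge b\,(m-h_i-2m/J)-R-J\cdot H(\Psi_i)$.
\end{claim}
\begin{proof}
We omit the subscript $i$. Let $M$ be the memory at the start of the child, which is a function of $(G,v)$. Draw $\Psi^1,\dots,\Psi^J$ independently from the conditional distribution of $\Psi$ given $(G,v,M^*)$. Each $\Psi^j$ has the same joint distribution with $(G,v,M^*)$ as $\Psi$ has. Let $A^j$, $C^j$ and $W^j$ be the sets specified by $\Psi^j$. Write $\tilde H$ for entropy conditioned on $(G,\Psi^1,\dots,\Psi^J)$.

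By Claim~\ref{cl:tight}, each of the strings
\[X=(M,v_{\mathcal A})\qquad\text{and}\qquad Y=(M^*,v_D)\]
has expected deficiency at most $R$ given $G$. Given also the samples, each has expected deficiency at most $R'=R+J\cdot H(\Psi)$.

Let $\Omega$ be the disjoint union of $[N]$, $\mathcal A$ and $D$. Put $\xi_c=(M[c],M^*[c])$ for a word $c$, and $\xi_x=v_x$ for an index $x$. Let $V_j=W^j\cup A^j\cup D$, and let $U_1,\dots,U_J$ be as in Lemma~\ref{lem:uncross}.

Given $G$ and $\Psi^j$, the contents $M[C^j]$ and the values $v_{A^j}$ let us simulate the child as $\Psi^j$ describes it. The simulation recovers $v_D$ from the hints. It also yields $M^*[W^j]$, because in that history the words of $W^j$ are not accessed again. Hence
\[\tilde H(\xi_{V_j})\le w\,\E|C^j|+mb .\]

We bound the entropy of $\xi_{U_1}$ from below by its positions in $X$. For $j\ge2$ we use the positions in $Y$, noting that $D\subseteq U_j$. This gives
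\begin{align*}
\tilde H(\xi_{U_1})&\ge w\,\E|U_1\cap[N]|+b\,\E\Big|\bigcup_jA^j\Big|-R',\\
\tilde H(\xi_{U_j})&\ge w\,\E|U_j\cap[N]|+mb-R'\qquad(j\ge2).
\end{align*}
Apply Lemma~\ref{lem:uncross} for each value of the conditioning, and use $\sum_j|U_j\cap[N]|=\sum_j|W^j|$. We obtain
\[Jw\,\E|C\setminus W|\ \ge\ b\Big(\E\Big|\bigcup_jA^j\Big|-m\Big)-JR'.\]

Given $(G,v,M^*)$, an index $y$ lies in the union with probability $1-(1-q(y))^J$. For $y\notin\Lambda$, this is at least $Jq(y)(1-Jq(y))\ge(J-1)q(y)$. So the union has expected size at least $(J-1)(m-h)$. Substituting and dividing by $J$ proves the claim.
\end{proof}

Insertions that can be guessed are paid for by redundancy.

\begin{claim}\label{cl:guess}
$\sum_{i=1}^Bh_i\le(R+3n)/\log(B/J^2)$.
\end{claim}
\begin{proof}
Let $I_i=I(A_i;M^*\mid G_i,v)$. Since $G_{i+1}$ determines $G_i$ and $A_i$, we have $I_i\le H(M^*\mid G_i,v)-H(M^*\mid G_{i+1},v)$ for $i<B$. Also $I_B\le H(M^*\mid G_B,v)$. So $\sum_iI_i\le H(M^*\mid G_1,v)\le R$, by Claim~\ref{cl:tight}.

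Let $B_i=B-i+1$ and $z=B_i/J^2$. We show that $I_i\ge h_i\log z-m$. This is trivial if $z\le1$. Otherwise, let $A'$ be a fresh uniform $m$-subset of $\mathcal A_i$. The set $\Lambda_i$ has density at most $1/z$ in $\mathcal A_i$. So
\[\E\,z^{|A'\cap\Lambda_i|}\le\E\sum_{S\subseteq A'\cap\Lambda_i}z^{|S|}\le\sum_{j=0}^m\binom mj=2^m .\]
The Donsker--Varadhan inequality, $\mathrm{KL}(P\|P')\ge\E_Pf-\log\E_{P'}2^f$, applied with $f=|A_i\cap\Lambda_i|\log z$, gives the asserted bound.

Finally, $h_i\le m$ and $\sum_i\log(B/B_i)\le B\log e$. Summing over $i$ gives $\sum_ih_i\log(B/J^2)\le R+Bm(1+\log e)\le R+3n$.
\end{proof}

\subsection{Analysis: Proof of Theorem~\ref{thm:lower}}\label{sec:scales}
Let $\rho=R/n+3\le r+O(1)$. Substitute Claims~\ref{cl:desc}--\ref{cl:guess} into~\eqref{eq:count} and divide by $nb/w$. This gives
\begin{equation}\label{eq:final}
\frac{tw}b\ \ge\ k+2-\sum_{j=0}^{k-1}\frac{\rho K_j}{\log\big(K_{j+1}/(K_jJ^2)\big)}
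-(k+1)\cdot O\Big(\frac1J+\frac{\rho K}b+\frac{J(k+2)(1+\log K)}w\Big).
\end{equation}
If $k=0$, then $K=1$ and $\rho=o(b)$, and the theorem follows by letting $J\to\infty$ slowly.

Let $k\ge1$, so that $\rho=O(\lambda_k)$. Let $K_1$ be the largest power of two that is at most $\lambda_{k-1}/\lambda_k^3$. For $1\le j<k$, let $\log K_{j+1}=\lceil\lambda_k^2K_j\rceil$. We claim that $K_j\le\lambda_{k-j}/\lambda_{k-j+1}^3$ for $1\le j\le k$. Indeed, this bound for $j$ gives
\[\log K_{j+1}\le2\lambda_{k-j}/\lambda_{k-j+1}\le\lambda_{k-j}/2,\]
and hence $K_{j+1}\le\sqrt{\lambda_{k-j-1}}\le\lambda_{k-j-1}/\lambda_{k-j}^3$.

In particular $K\le\ell/\lambda_1^3$, so $\rho K/b=o(1)$. Next, $(k+2)(1+\log K)=o(w)$. For $k=1$ this holds because $\ell=n^{o(1)}$. For $k\ge2$ it holds because $\log K\le2\lambda_1/\lambda_2$ and $k\le\log^*\ell$. So we can let $J\to\infty$, with $J\le\lambda_k$, slowly enough that the last term of~\eqref{eq:final} is $o(k+1)$.

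In the sum, each term with $j\ge1$ is $O(1/\lambda_k)=o(1)$. Since $\log(K_1/J^2)=(1-o(1))\lambda_k$, the term with $j=0$ is at most $r/\lambda_k+o(1)$. As $b=(1-o(1))\ell$, Theorem~\ref{thm:lower} follows.

\section{The Tradeoff: Proof of Theorem~\ref{thm:main}}\label{sec:curve}
\begin{claim}\label{cl:mix}
Let $L\to\infty$, and fix $j\ge1$ and $c\in(0,1)$. There is a dictionary for sets with redundancy $(c+o(1))\lambda_j$ and replacement cost $(j+2-c+o(1))L$.
\end{claim}
\begin{proof}
Use a random permutation to split the universe into parts of sizes $\lfloor cu\rfloor$ and $u-\lfloor cu\rfloor$. Serve the first part by Lemma~\ref{lem:trays} with parameter $j-1$, and the second by Theorem~\ref{thm:dict} with parameter $j$. Capacities $cn+n^{2/3}$ and $(1-c)n+n^{2/3}$ suffice whp, and the excess capacity costs $o(n)$ bits. The redundancy is $c\lambda_j+O(\lambda_{j+1})$. A deletion costs $(1+o(1))L$ accesses. An insertion costs $\big(cj+(1-c)(j+1)+o(1)\big)L$ expected amortized accesses.
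\end{proof}

By passing to subsequences, we may assume that either $k\to\infty$, or $k$ is constant and $r/\lambda_k$ tends to a limit $c^*$.

Suppose that $k$ is constant. The lower bound is Theorem~\ref{thm:lower}. If $c^*>0$, then $k\ge1$, and we apply Claim~\ref{cl:mix} with $j=k$ and $c$ arbitrarily close to $c^*$ from below. If $c^*=0$, we apply it with $j=k+1$ and $c$ arbitrarily close to $1$. The redundancy is then below $\lambda_{k+1}<r$, and the cost is arbitrarily close to $(k+2)L$.

Suppose that $k\to\infty$. Theorem~\ref{thm:lower} with parameter $k-\lceil\sqrt k\rceil$ gives $t^*(r)\ge(1-o(1))kL$. Theorem~\ref{thm:dict} with parameter $k+1$ has cost $(1+o(1))kL$. Its redundancy is $O(\lambda_{k+2})=O(\log r)$, which is at most $r$ if $r_0$ is large enough.

Theorem~\ref{thm:lower} covers filters, and the upper bounds transfer to them by Sec.~\ref{sec:reduce}. This proves Theorem~\ref{thm:main}.

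\begin{thebibliography}{99}
\bibitem{ANS09} Y.~Arbitman, M.~Naor and G.~Segev. De-amortized cuckoo hashing: Provable worst-case performance and experimental results. ICALP 2009.
\bibitem{ANS10} Y.~Arbitman, M.~Naor and G.~Segev. Backyard cuckoo hashing: Constant worst-case operations with a succinct representation. FOCS 2010.
\bibitem{Tiny} M.~A. Bender, A.~Conway, M.~Farach-Colton, W.~Kuszmaul and G.~Tagliavini. Tiny pointers. arXiv:2111.12800.
\bibitem{BFKKL} M.~A. Bender, M.~Farach-Colton, J.~Kuszmaul, W.~Kuszmaul and M.~Liu. On the optimal time/space tradeoff for hash tables. STOC 2022. arXiv:2111.00602.
\bibitem{BE19} I.~O. Bercea and G.~Even. Fully-dynamic space-efficient dictionaries and filters with constant number of memory accesses. arXiv:1911.05060.
\bibitem{BE20} I.~O. Bercea and G.~Even. A space-efficient dynamic dictionary for multisets with constant time operations. arXiv:2005.02143.
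\bibitem{BHKLZ} G.~E. Blelloch, Y.~Hu, W.~Kuszmaul, T.~Li and R.~Zhou. Dynamic entropy-encoded arrays in $O(1)$ time with nearly optimal space. arXiv:2608.06066.
\bibitem{Carter} L.~Carter, R.~Floyd, J.~Gill, G.~Markowsky and M.~Wegman. Exact and approximate membership testers. STOC 1978.
\bibitem{Dom} G.~M. Domingues. Achieving optimal redundancy for small dynamic rank/select dictionaries. arXiv:2610.01853.
\bibitem{DR} D.~Dubhashi and D.~Ranjan. Balls and bins: A study in negative dependence. Random Structures \& Algorithms 13(2), 1998.
\bibitem{KLZ} W.~Kuszmaul, J.~Liang and R.~Zhou. Fingerprint filters are optimal. arXiv:2510.18129.
\bibitem{LLYZ} T.~Li, J.~Liang, H.~Yu and R.~Zhou. Tight cell-probe lower bounds for dynamic succinct dictionaries. FOCS 2023. arXiv:2306.02253.
\bibitem{LLYZ24} T.~Li, J.~Liang, H.~Yu and R.~Zhou. Dynamic dictionary with subconstant wasted bits per key. arXiv:2310.20536.
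\bibitem{Lov} L.~Lov\'asz. Submodular functions and convexity. In \emph{Mathematical Programming: The State of the Art}, 1983.
\bibitem{PD} M.~P\u{a}tra\c{s}cu and E.~D. Demaine. Logarithmic lower bounds in the cell-probe model. SIAM J. Comput. 35(4), 2006.
\bibitem{RR} R.~Raman and S.~S. Rao. Succinct dynamic dictionaries and trees. ICALP 2003.
\end{thebibliography}
\end{document}
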